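# Stark-free native multiqubit gates on fluxonium qubits via resonant couplers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Microwave-activated $(C^{\otimes N})Z$ gates on fluxonium qubits are limited by conditional ac-Stark phases, whose number grows exponentially with $N$. We show that $N$ coupler biases remove all of these phases at leading order, without echo pulses or a dispersive approximation. Each coupler is tuned to the drive frequency, which is essentially a weighted mean of the plasmon frequencies. A neighbor in $|0\rangle$ then lets its coupler cancel the drive on the central qubit. In a rotating-wave model with explicit couplers, we prove that for every $N\ge2$ and generic parameters the coherent error falls as $T^{-6}$ with the gate length $T$. For the existing protocol it falls no faster than $T^{-2}$. With linear couplers and matched plasmons, it falls faster than any power. For one explicit design with linear couplers, we prove errors below $10^{-3}$ for $CCZ$, $CCCZ$ and $CCCCZ$ at 120 ns, compared with reported lengths of 100, 250 and 300 ns.

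## I. Introduction

Fluxonium [1] combines a long-lived qubit transition with plasmon transitions that couple strongly to other circuit elements. A state-selective $2\pi$ pulse on a plasmon gives a controlled-Z gate [2,3], and tunable couplers can switch the required interaction off between gates [4].

Native multiqubit gates would shorten many circuits. Zhao, Xu and Xue [5] extended the plasmon gate to a central fluxonium with $N$ neighbors. Their simulations reach errors of about $10^{-3}$ in 100, 250 and 300 ns for $N=2,3,4$. Two effects set these lengths. First, the drive Stark-shifts the states that should be left alone, producing conditional phases that local rotations cannot undo. Second, the nearest unwanted line approaches the gate transition as $N$ grows, from 59.7 to 28.7 to 18.0 MHz.

Such phases can be refocused with additional pulses [6,7]. For three fluxoniums sharing one coupler, Ref. [7] simulates a two-pulse $CCZ$ gate with error below $10^{-4}$ in 95 ns. That echo is exact when the line shifts caused by different qubits add. Strongly coupled circuits violate this condition, as seen in the recent 65-ns, 99.39% $CCZ$ experiment [8]. Dark-state gates [9–11] avoid light shifts, but they first excite the control qubits. The superconducting version [11] also needs a designed degeneracy between higher levels.

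Here, we show that the circuit of Ref. [5] has an operating point with no conditional second-order Stark shift. The mechanism is the cancellation of a drive by a resonant mode, found by Alsing, Cardimona and Carmichael [12]. We make this cancellation conditional on each neighbor, give the operating point in closed form, and prove the resulting error bounds. All results are analytic and concern coherent errors in the model of Sec. II.

## II. Circuit model and system Hamiltonian

The unit cell consists of a central fluxonium $Q_0$ and $N\ge2$ branches. Branch $j$ contains a coupler with annihilation operator $b_j$ and a fluxonium $Q_j$. We label computational states by $z=(s_0,s)$ with $s=(s_1,\dots,s_N)$. The all-ones state is the *target*, and the others are *spectators*.

For each fluxonium we keep the plasmon that starts from its computational state: $|1\rangle\leftrightarrow|2\rangle$ if $s_k=1$, and $|0\rangle\leftrightarrow|3\rangle$ if $s_k=0$. Its lowering operator is $\sigma_k$, and its detuning from the drive frequency $\omega_d$ is $e_k^{(s_k)}$. We set $\tau_k=\sigma_k$ for $s_k=1$ and $\tau_k=\eta_k\sigma_k$ for $s_k=0$, where $\eta_k$ is the ratio of the two charge matrix elements. In the rotating-wave approximation ($\hbar=1$), the state $|z\rangle$ evolves in its own block,

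$$
\begin{aligned}
H_z={}&\sum_{k=0}^N e_k^{(s_k)}\sigma_k^\dagger\sigma_k+\tau_0^\dagger\Lambda+\Lambda^\dagger\tau_0\\
&+\sum_{j=1}^N\Big[\Delta_jb_j^\dagger b_j+\frac{\alpha_j}{2}b_j^{\dagger2}b_j^2+q_j(\tau_j^\dagger b_j+b_j^\dagger\tau_j)\Big],
\end{aligned}\tag{1}
$$

with $\Lambda=\sum_j(p_jb_j+h_j\tau_j)$. Here $\Delta_j$ and $\alpha_j$ are the coupler detuning and anharmonicity. The real constants $p_j,q_j\neq0$ are the plasmon–coupler couplings, and $h_j$ is the direct coupling.

Setting all $\eta_k=0$ and dropping the decoupled levels gives the *plasmon model*. This is the rotating-wave form of the model from which Ref. [5] derives its effective Hamiltonians, before any coupler is eliminated.

The Hamiltonian conserves the number of excitations above $|z\rangle$. We call the finite-dimensional space with $n$ excitations sector $n$. Since $H_z|z\rangle=0$ for all $\Delta_j$, coupler ramps do not affect computational states.

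The drive is $a(t)V$, with

$$
V=V_++V_-,\qquad V_-=V_+^\dagger=\tau_0+c\Lambda,\qquad c=\eta_0^2/e_0^{(0)}.\tag{2}
$$

In the plasmon model it acts on $Q_0$ alone. Otherwise, the weak term $c\Lambda$ offsets the field that $Q_0$ passes to the branches when it is in $|0\rangle$, in the manner of selective darkening [13].

In sector 1, branch $j$ has a $2\times2$ matrix $M_j^{(s_j)}$ and a coupling vector $v_j^{(s_j)}$ to $Q_0$. Block inversion gives the exact response of $Q_0$, for $s_0=1$, at offset $\nu$ from the drive:

$$
G_s(\nu)=\Big[\nu-e_0^{(1)}-\sum_j\Sigma_j(\nu;s_j)\Big]^{-1},\qquad
\Sigma_j=v_j^T(\nu-M_j)^{-1}v_j.\tag{3}
$$

Thus the self-energies add even when the line shifts do not. In particular, a pole in one branch forces $G_s=0$ whatever the other neighbors do. We use this by imposing

$$
\Delta_j=\frac{\eta_j^2q_j^2}{e_j^{(0)}}\quad(j=1,\dots,N),\qquad e_0^{(1)}+\sum_j\Sigma_j(0;1)=0.\tag{4}
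$$

The first condition gives branch $j$ a mode $\beta_j$ at the drive frequency when $s_j=0$. The second gives the target a resonant one-excitation eigenstate $|D\rangle$. We call a solution a *transparent point*.

In the plasmon model, $\Sigma_j(0;1)=r_j^2e_j^{(1)}-2r_jh_j$ with $r_j=p_j/q_j$. The solution is therefore

$$
\omega_{c,1}=\dots=\omega_{c,N}=\omega_d=\frac{\omega_0+\sum_j(r_j^2\omega_j-2r_jh_j)}{1+\sum_jr_j^2},\tag{5}
$$

where $\omega_k$ are the $|1\rangle\leftrightarrow|2\rangle$ frequencies and $\omega_{c,j}$ the coupler frequencies. It exists for every $N$ and every frequency allocation.

For $\eta_k\ne0$, we assume that $M_j^{(1)}$ is invertible, that $g_j=v_j^{(0)T}\beta_j\neq0$, that $ce_0^{(1)}\ne1$, and that $\omega_d$ is a simple root of Eq. (4). These conditions hold in the plasmon model, and hence for small $\eta_k$.

A spectator has second-order Stark shift $-S_za^2$, where $S_z=\langle z|V_-|\chi\rangle$ and $H_z|\chi\rangle=V_+|z\rangle$. At a transparent point,

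$$
S_z=\begin{cases}c,&s_0=0,\\ 2c-c^2e_0^{(1)},&s_0=1.\end{cases}\tag{6}
$$

Appendix A gives the derivation. The shift does not depend on any neighbor, so it amounts to a local $Z$ rotation of $Q_0$. In the plasmon model it is zero.

The transparent point also isolates the gate transition better. Table I uses the plasmon frequencies of Ref. [5]: 5.621, 5.269, 5.049, 5.198 and 5.134 GHz. We take $p_j/2\pi=q_j/2\pi=0.28$ GHz and $h_j/2\pi=0.04$ GHz. These rounded values follow from the couplings of Ref. [5] if the matrix element 0.56, reported for $Q_0$ and $Q_1$ in Ref. [14], is used for all fluxoniums.

**Table I.** Transparent points in the plasmon model. The last column is from the full-circuit calculation of Ref. [5].

| $N$ | $\omega_d/2\pi$ (GHz) | Nearest other driven one-photon line (MHz) | Ref. [5] (MHz) |
|---|---|---|---|
| 2 | 5.260 | $>120$ | 59.7 |
| 3 | 5.224 | $>110$ | 28.7 |
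| 4 | 5.190 | $>100$ | 18.0 |

## III. Microwave-activated $(C^{\otimes N})Z$ gates

The gate consists of biasing the couplers, applying one $2\pi$ pulse of length $T$ to $|z\rangle\leftrightarrow|D\rangle$, and returning the couplers to idle. Following Ref. [5], we quote $T$ without the ramps and use the average fidelity $F$ [15] up to local $Z$ rotations. The envelope is $a(t)\propto u(t/T)/T$ with a fixed shape $u$.

We first show that the Stark error cannot be avoided if no branch is resonant with the drive.

**Result 1.** *In the plasmon model, let the drive be any fixed linear combination of plasmon and coupler operators that resonantly excites the target. Suppose that no spectator and no isolated branch has a one-excitation level at $\omega_d$. Let $N\ge3$, or let $N=2$ with one branch undriven. Then, for every smooth nonzero envelope vanishing at both ends,*

$$\liminf_{T\to\infty}T^2(1-F)>0.$$

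This covers the protocol of Ref. [5], which drives $Q_0$ and $Q_1$. The proof is in Appendix B.

At a transparent point we must exclude accidental multiphoton resonances. Some zero modes of $H_z$ are always present. They are the states annihilated by $\Lambda$ in which $Q_0$ is unexcited, each branch with $s_j=1$ is empty, and each branch with $s_j=0$ is empty or holds one quantum of $\beta_j$. We call these modes *forced*. The operator $V_-$ annihilates them.

We call the circuit *nonresonant* if, in sectors 1 to 4, no driven block has zero modes other than the forced ones and $|D\rangle$. Appendix D shows that this holds outside the zero set of a nonzero polynomial in the parameters.

**Result 2.** *Consider a nonresonant circuit at a transparent point. Let $u$ be smooth, real and symmetric about $1/2$, with $\int u=1$ and $u=u'=u''=0$ at both ends. Suppose that either*

- *(a) all $\eta_k=0$ and the couplers have equal $p_j$ and equal $\alpha_j$, as in Ref. [5], or*
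- *(b) $\int u^3=0$.*

*Then, for all large $T$, the drive amplitude and frequency can be chosen so that*

$$1-F=O(T^{-6}).\tag{7}$$

*The coupler biases follow the drive frequency according to the first condition in Eq. (4). Without (a) or (b), the error is $O(T^{-4})$.*

An example for case (a) is $u(\tau)=\frac83\sin^4\pi\tau$. Condition (b) can be met by adding a short negative lobe. The calibration involves $N$ biases, one amplitude and one frequency. The length needed for error $\epsilon$ falls from order $\epsilon^{-1/2}$ to at most order $\epsilon^{-1/6}$.

With linear couplers, a symmetry removes the remaining phases as well.

**Result 3.** *In the plasmon model, let $\alpha_j=h_j=0$ and let all plasmon frequencies be equal. Let $u$ be smooth and real, with $\int u=1$ and all derivatives, including $u$ itself, vanishing at both ends. Then, for almost all $(p_j,q_j)$, calibrating the amplitude gives $1-F=O(T^{-M})$ for every $M$.*

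Results 2 and 3 are proved in Appendix C. They are asymptotic at fixed $N$. The next result holds at a finite length and needs neither a nonresonance assumption nor any pulse optimization.

**Result 4.** *In the plasmon model, take $\alpha_j=h_j=0$, $q_j=q=2\pi\times300$ MHz and $p_j=q/5$. Place the neighbor plasmons $q/2$ above the drive, and the plasmon of $Q_0$ a distance $Nq/50$ below it, so that Eq. (5) holds. Then a triangular $2\pi$ pulse of length 120 ns obeys the bounds in Table II.*

**Table II.** Error bounds at $T=120$ ns, proved in Appendix E.

| Gate | Bound on $1-F$ | Length for error $\approx10^{-3}$ in Ref. [5] |
|---|---|---|
| $CCZ$ | $9.5\times10^{-4}$ | 100 ns |
| $CCCZ$ | $8.1\times10^{-4}$ | 250 ns |
| $CCCCZ$ | $6.3\times10^{-4}$ | 300 ns |

The $CCCZ$ and $CCCCZ$ lengths are less than half of those in Ref. [5]. For $CCZ$, this bound does not improve on the simulated lengths of Refs. [5,7].

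The comparison has limits. Table II concerns a redesigned circuit in the plasmon model, whereas Ref. [5] simulates a full circuit with transmon couplers. For that circuit we have not checked nonresonance or evaluated the constant in Eq. (7). Decoherence, counter-rotating terms and further fluxonium transitions are not included. Finally, the couplers are resonant with the drive, so an experiment must null any crosstalk onto them.

## IV. Conclusion

Tuning the couplers to the drive frequency removes the main coherent error of microwave-activated multi-controlled gates on fluxoniums. Because self-energies add, $N$ biases cancel the conditional second-order Stark shifts of all $2^{N+1}-1$ spectators. The gate remains a single pulse, and its error scaling improves from $T^{-2}$ to $T^{-6}$. Full-circuit simulation near the frequencies of Table I is the natural next step.

## Appendix A: Stark shifts and line separations

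Let $s_0=1$ and $s_j=0$ for some $j$. Then

$$H_z|\beta_j\rangle=g_j\sigma_0^\dagger|z\rangle,\qquad H_z\sigma_0^\dagger|z\rangle=(e_0^{(1)}\sigma_0^\dagger+\Lambda^\dagger)|z\rangle.$$

Hence $H_z|\chi\rangle=V_+|z\rangle$ is solved by

$$|\chi\rangle=(1-ce_0^{(1)})|\beta_j\rangle/g_j+c\,\sigma_0^\dagger|z\rangle.$$

Since $\Lambda|\beta_j\rangle=g_j|z\rangle$, we obtain $S_z=c+c(1-ce_0^{(1)})$. For $s_0=0$, a solution is $|\chi\rangle=(\eta_0/e_0^{(0)})\sigma_0^\dagger|z\rangle$, which gives $S_z=c$. Adding a zero mode to $\chi$ does not change $S_z$, because $V_+|z\rangle$ lies in the range of $H_z$. This proves Eq. (6).

For Table I, write $e_k=e_k^{(1)}$, and let $f(\nu)$ be $1/G_s(\nu)$ for the target. Equation (3) gives

$$
f=\nu-e_0+\sum_j\frac{p^2(\nu-e_j)+2pqh+h^2\nu}{q^2-\nu(\nu-e_j)},
$$

$$
\frac1{G_s}=f-\sum_{j:s_j=0}\Gamma_j,\qquad
\Gamma_j=\frac{(pq+h\nu)^2}{\nu[q^2-\nu(\nu-e_j)]}.
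$$

Let $w$ be the separation claimed in Table I. In all three cases $w(w+|e_j|)<q^2$. On $[-w,w]$, therefore, $f$ is increasing with its only zero at $0$, and each $\Gamma_j$ has the sign of $\nu$.

For a spectator, $1/G_s$ increases on each side of $0$ and tends to $\mp\infty$ as $\nu\to0^\pm$. It has no zero in $[-w,w]$ if $|f|<\min_j|\Gamma_j|$ at both endpoints. Substitution gives the following values, in units of $2\pi\times$GHz.

| $N$ | $f(w)$ | $\min_j\Gamma_j(w)$ | $-f(-w)$ | $\min_j[-\Gamma_j(-w)]$ |
|---|---|---|---|---|
| 2 | 0.83 | 0.89 | 0.40 | 0.51 |
| 3 | 0.76 | 0.88 | 0.48 | 0.58 |
| 4 | 0.74 | 0.89 | 0.55 | 0.67 |

## Appendix B: Gate error away from transparency

Let $d=2^{N+1}$, let $\psi_z(t)$ be the evolved state, and put $U_z=\langle z|\psi_z(T)\rangle$. Let $t_z$ be the ideal phase factor, including local rotations and a global phase. Then [15]

$$F=\frac{\sum_z|U_z|^2+|\sum_zt_z^*U_z|^2}{d(d+1)}.$$

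The Cauchy–Schwarz inequality gives $F\ge|\sum_zt_z^*U_z|^2/d^2$. Also $|U_z|\le1$. These two facts give

$$
\frac{\sum_z|U_z-t_z|^2}{2(d+1)}\le1-F\le\frac1d\sum_z\big\|\psi_z(T)-t_z|z\rangle\big\|^2,\tag{B1}
$$

where the left inequality uses the best global phase.

We repeatedly use Duhamel's bound: the error of a trial solution of the Schrödinger equation is at most the time integral of the norm of its residual.

Under the assumptions of Result 1, write the drive as $aV_++a^*V_-$. For a spectator, put $\chi=H_z^{-1}V_+|z\rangle$. The trial state $|z\rangle-a\chi$ has residual $O(T^{-2})$, so $\psi_z(t)=|z\rangle+O(T^{-1})$. Moreover,

$$
i\frac{d}{dt}\langle z|\psi_z\rangle=a^*\langle\chi|H_z|\psi_z\rangle
=a^*\Big[i\frac{d}{dt}\langle\chi|\psi_z\rangle-\langle\chi|(aV_++a^*V_-)|\psi_z\rangle\Big].
$$

Integrating the first term by parts yields

$$U_z=1+iS_z\int|a|^2dt+O(T^{-2}).$$

Suppose that $1-F=o(T^{-2})$ along a sequence of lengths. On spectators, $t_z=e^{i\ell(z)}$ with $\ell$ affine. By Eq. (B1), the coefficients of $\ell$ can be taken to be $O(1/T)$. Then $S_z$, restricted to spectators, is a limit of affine functions and so is affine.

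Block inversion gives

$$
S_z=\sum_j\ell_j(s_j)+s_0\frac{|n(s)|^2}{m(s)},\qquad m(s)=e_0^{(1)}+\sum_j\Sigma_j(0;s_j).
$$

Here $\ell_j$ is the response of branch $j$ alone. The function $n(s)$ is the drive on $Q_0$ plus one transmitted term from each driven branch. Both $n$ and $m$ are affine. At $s=\mathbf1$, resonance gives $m=0$, and coupling to the target gives $n\ne0$.

If $S_z$ is affine, comparing $s_0=0$ with $s_0=1$ shows that $|n|^2-Cm$ vanishes at all $s\neq\mathbf1$, for some constant $C$. This polynomial has no term containing all $N$ variables. Indeed, its degree is at most two, and for $N=2$ the function $n$ depends on at most one variable. Its alternating sum over $\{0,1\}^N$ is therefore zero, so it also vanishes at $\mathbf1$. This contradicts $n(\mathbf1)\ne0$ and proves Result 1.

The estimates are locally uniform in the drive amplitude and frequency, so small recalibrations do not change the conclusion.

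## Appendix C: Gate error at the transparent point

Put $\varepsilon=1/T$ and $\tau=t/T$, and let primes denote $\tau$ derivatives. We write $H^+$ for the inverse of $H=H_z$ off its kernel, extended by zero. The expansions below are of the standard superadiabatic type [16].

**Spectators.** Absorb the amplitude into $u$, so that $i\varepsilon\psi'=(H+\varepsilon uV)\psi$. Let $\Pi$ project onto the kernel in sectors 0 to 3. Nonresonance gives $V_-\Pi=0$ and $\Pi V_+=0$.

We try $\psi=e^{i\varepsilon S_z\int_0^\tau u^2}\sum_{k=0}^3\varepsilon^k\psi_k$ with $\psi_0=|z\rangle$. This requires

$$H\psi_k=-uV\psi_{k-1}+i\psi_{k-1}'-S_zu^2\psi_{k-2}.\tag{C1}$$

With $\chi=H^+V_+|z\rangle$ and $\zeta=H^+V_+\chi$, the first two orders are solved by

$$\psi_1=-u\chi,\qquad\psi_2=u^2\zeta-iu'H^+\chi+y(\tau),$$

where $y$ is any vector in the range of $\Pi$. The third order is solvable when $\Pi$ annihilates the right side of Eq. (C1). This fixes

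$$y=-i\Big(\int_0^\tau u^3\Big)\Pi V_-\zeta-\tfrac12u^2\|\chi\|^2|z\rangle.$$

We take $\psi_3$ to be $H^+$ applied to that right side. Each of its terms contains $u$, $u'$ or $u''$, so it vanishes at both ends. The residual is $O(\varepsilon^4)$, and Duhamel's bound gives

$$
\psi_z(T)=e^{i\theta_{s_0}}\Big[|z\rangle-i\varepsilon^2\Big(\int_0^1u^3\Big)\Pi V_-\zeta\Big]+O(\varepsilon^3).\tag{C2}
$$

By Eq. (6), the phase $\theta_{s_0}=S_z\int a^2dt$ depends only on $s_0$.

The $\varepsilon^2$ term vanishes in case (b). In case (a), $V_-\zeta$ is invariant under permutations of the couplers with $s_j=0$. Forced modes in sector 1 are supported on those couplers and have amplitudes summing to zero. Hence $\Pi V_-\zeta=0$ in this case too.

These estimates remain uniform when $\omega_d$ varies slightly and the couplers follow it. The reason is that the dimension of the forced kernel is constant (Appendix D), so $H^+$ varies continuously.

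**Target.** Let $P$ project onto $|z\rangle$ and $|D\rangle$, with $D$ chosen real. Since the root of Eq. (4) is simple, a small change of $\omega_d$ sets the energy of $D$ to $\kappa\varepsilon$ for any bounded $\kappa$. We remove this term from $H$.

The matrix element $\mu=\langle D|V|z\rangle=(1-ce_0^{(1)})\langle D|\sigma_0^\dagger|z\rangle$ is nonzero. Taking $a=\lambda\pi\varepsilon u/\mu$, we have

$$i\varepsilon\psi'=(H+\varepsilon K)\psi,\qquad K=\lambda\pi uV/\mu+\kappa|D\rangle\langle D|.$$

Starting from $Y_0=P$, define

$$
L_k=PKY_{k-1},\qquad
Y_k=H^+\Big(iY_{k-1}'-KY_{k-1}+\sum_{l=1}^{k-1}Y_{k-l}L_l\Big).\tag{C3}
$$

By induction, $Y_k$ maps into sectors at most $k+1$. For $k\ge1$, each of its terms contains one of $u,\dots,u^{(k-1)}$.

Let $Y=\sum_{k=0}^M\varepsilon^kY_k$ and $L=\sum_{k=1}^M\varepsilon^kL_k$. If $H$ has no kernel besides $P$ in sectors up to $M+1$, then

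$$(H+\varepsilon K)Y=i\varepsilon Y'+YL+O(\varepsilon^{M+1}).$$

So $Y\phi$, with $i\varepsilon\phi'=L\phi$, approximates the evolution to $O(\varepsilon^M)$. For $M=3$ we have $Y=P$ at both ends. The leakage out of $P$ thus has amplitude $O(\varepsilon^3)$.

Let $W$ be $e^{-i\theta_1}$ times the exact propagator compressed to $P$, with indices $0$ for $z$ and $1$ for $D$. As $\varepsilon\to0$, it converges uniformly to the propagator of $L_1=\lambda\pi u\sigma_x+\kappa|D\rangle\langle D|$. That limit equals $-1$ at $(\lambda,\kappa)=(1,0)$, where

$$
\partial_\lambda\mathrm{Im}W_{10}=\pi,\qquad\partial_\lambda\mathrm{Im}W_{00}=0,\qquad
\partial_\kappa\mathrm{Im}W_{00}=\int_0^1\sin^2\Big(\pi\int_0^\tau u\Big)d\tau>0.
$$

The Jacobian is nonzero. By invariance of the Brouwer degree, for large $T$ there is a point near $(1,0)$ at which $W_{00}$ and $W_{10}$ are both exactly real.

The Hamiltonian is real and the pulse is symmetric in time, so $W_{01}=W_{10}$. The leakage bound gives $W^\dagger W=1+O(\varepsilon^6)$. Its off-diagonal entry reads

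$$W_{10}(W_{00}+W_{11})=O(\varepsilon^6).$$

Both diagonal entries of $W$ are near $-1$. Hence $W_{10}=O(\varepsilon^6)$ and $W_{00}=-1+O(\varepsilon^6)$. Together with Eqs. (B1) and (C2), this proves Result 2.

**Linear couplers and matched plasmons.** Among the couplers with $s_j=0$, only the combination $\sum p_jb_j$ interacts, and we discard the others. For almost all couplings, the remaining kernel in all sectors consists of $|z\rangle$ and, for the target, $|D\rangle$ (Appendix D). Equation (C3) then applies for every $M$, with $P=|z\rangle\langle z|$ for spectators. All leakage amplitudes are $O(\varepsilon^M)$.

The driven Hamiltonian is real and anticommutes with $\mathcal P=(-1)^{\sum_k\sigma_k^\dagger\sigma_k}$. The propagator therefore satisfies $U^*=\mathcal PU\mathcal P$, which makes every $U_z$ real.

For spectators, $L_1=0$, so $U_z\to1$ and $U_z=1-O(\varepsilon^{2M})$. For the target, $\mathcal PD=-D$, so $\langle D|U|z\rangle$ is imaginary. It tends to $-i\sin\pi\lambda$ and therefore vanishes at some $\lambda$ near 1. There $U_z=-1+O(\varepsilon^{2M})$, which proves Result 3.

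## Appendix D: Nonresonance is generic

After solving Eq. (4) for $\Delta_j$ and $e_0^{(1)}$, the entries of $H_z$ are rational in the other parameters. The dimension of the forced kernel does not depend on the nonzero $g_j$, as a diagonal rescaling shows. A matrix with rational entries has maximal rank off the zero set of a nonzero polynomial. It therefore suffices to exhibit one nonresonant circuit.

Take $h_j=\eta_j=e_j^{(1)}=0$ for $j\ge1$, together with $p_j=p$ and $\alpha_j=\alpha$. Then $\Delta_j=e_0^{(1)}=0$. At $p=\alpha=0$, a branch with $s_j=1$ and $k\geq1$ excitations has energies $\pm q_j\sqrt k$. Choose the $q_j$ and $e_k^{(0)}$ so that no sum of the nonzero energies of distinct subsystems vanishes in sectors up to 4. Then fix a small $\alpha\ne0$.

At $p=0$, zero modes can contain only single quanta in the couplers with $s_j=0$ and, if $s_0=1$, an excitation of $Q_0$. For the target this leaves none in sectors 2 to 4, and one in sector 1. Small $p$ cannot enlarge the kernel.

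For a spectator, let $B=\sum_{s_j=0}b_j$, restricted to occupations at most one. Suppose first that $s_0=1$. Eliminating the nonzero-energy states in sector $n$ leaves the Schur complement

$$
\begin{pmatrix}0&pB^\dagger\\pB&-p^2R\end{pmatrix},\qquad R=\frac{2(n-1)}{\alpha}+O(p).
$$

The two components have $Q_0$ unexcited and excited, respectively. The leading term of $R$ comes from doubly occupied couplers. Branches with $s_j=1$ add nothing at this order, since $(M_j^{-1})_{bb}=0$.

A null vector $(x,y)$ obeys $B^\dagger y=0$ and $Bx=pRy$, so $y^\dagger Ry=0$. For $n\ge2$, $R$ is definite and $y=0$. For $n=1$, $B^\dagger y=0$ already gives $y=0$. In both cases $Bx=0$, so the mode is forced.

If $s_0=0$ and $\eta_0\neq0$, the Schur complement is $-p^2\eta_0^2B^\dagger[1/e_0^{(0)}+O(p)]B$. Its kernel is again that of $B$. The example has identical couplers, so nonresonance is also generic within case (a).

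For Result 3, keep $\alpha=0$ and choose the $q_j$ in the same way for a given sector $n$. A spectator with $m$ neighbors in $|0\rangle$ has two zero modes at $p=0$ in the interacting subspace. They split by $\pm p\sqrt{mn}$ at first order. The target has none for $n\ge2$. Each of the countably many determinants is thus a nonzero polynomial, and all are nonzero for almost all couplings.

## Appendix E: Error bound at finite gate length

We use units with $q=1$, and write $r=p=1/5$ and $e=1/2$, so that $e_0^{(1)}=-Nr^2e$. The resonant mode is

$$
|D\rangle=\sqrt Z\Big[\sigma_0^\dagger+r\sum_j(eb_j^\dagger-\sigma_j^\dagger)\Big]|z\rangle,\qquad Z^{-1}=1+Nr^2(1+e^2).
$$

The pulse is a symmetric triangle of area $A=\pi/\sqrt Z$. It satisfies

$$
\int|\dot a|=\frac{4A}{T},\quad\int a^2=\frac{4A^2}{3T},\quad\int|\ddot a|=\frac{16A}{T^2},\quad\int\dot a^2=\frac{16A^2}{T^3},
$$

where $\int|\ddot a|$ counts the three jumps of $\dot a$. States with $s_0=0$ are not driven.

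**Spectators.** Let $m\ge1$ neighbors be in $|0\rangle$. Put $B=m^{-1/2}\sum_{s_j=0}b_j$ and $\beta=-a/(r\sqrt m)$. The displacement $e^{\beta(B^\dagger-B)}$ cancels the drive exactly and leaves the Hamiltonian $H-i\dot\beta(B^\dagger-B)$. The vector

$$
y=\frac1{r\sqrt m}\Big[\sigma_0^\dagger+re\sum_{j=1}^Nb_j^\dagger-r\sum_{s_j=1}\sigma_j^\dagger\Big]|z\rangle
$$

satisfies $Hy=B^\dagger|z\rangle$ and $\|y\|\le1/(r\sqrt{mZ})$.

The trial state $|z\rangle+i\dot\beta y$ has residual $-\ddot\beta y-\dot\beta^2(B^\dagger-B)y$, and $\|(B^\dagger-B)y\|\le\sqrt3\|y\|$. Duhamel's bound gives $\|\psi_z(T)-|z\rangle\|\le E_1/m$, where

$$
E_1=\frac{16}{\sqrt Z}\Big[\frac{A}{(rT)^2}+\frac{\sqrt3A^2}{(rT)^3}\Big].\tag{E1}
$$

**Target.** We have $V|z\rangle=\sqrt Z|D\rangle+H\chi_0$ and $V|D\rangle=\sqrt Z|z\rangle+H\chi_1$, with

$$\chi_0=Zr\sum_j[(1+e^2)b_j^\dagger-e\sigma_j^\dagger]|z\rangle,$$

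$$
\begin{aligned}
\chi_1=r\sqrt Z\Big[&\sum_j\Big(v\,\sigma_0^\dagger b_j^\dagger+w\,\sigma_0^\dagger\sigma_j^\dagger+\frac{x}{2}b_j^{\dagger2}\Big)-rv\sum_{i,j}\sigma_i^\dagger b_j^\dagger\\
&+\sum_{i<j}\Big(\frac{rv}{e}\sigma_i^\dagger\sigma_j^\dagger+\Big(x-\frac{rv}{e}\Big)b_i^\dagger b_j^\dagger\Big)\Big]|z\rangle.
\end{aligned}
$$

With $x=r(ev-w)$, all terms of $H\chi_1$ without $\sigma_0^\dagger$ cancel. The coefficients of $\sigma_0^\dagger\sigma_j^\dagger$ and $\sigma_0^\dagger b_j^\dagger$ then require

$$(1-Nr^2)(ew+v)=-1,\qquad(1-Nr^2)w-(N-1)r^2v/e=e.$$

Hence

$$v=-\frac{1+e^2}{1-r^2},\qquad w=\frac{e+(N-1)r^2v/e}{1-Nr^2}.$$

The squared norms are

$$\|\chi_0\|^2=NZ^2r^2[e^2+(1+e^2)^2],$$

$$
\|\chi_1\|^2=NZr^2\Big\{(1+Nr^2)v^2+w^2+\frac{x^2}2+\frac{N-1}{2}\Big[\Big(\frac{rv}e\Big)^2+\Big(x-\frac{rv}e\Big)^2\Big]\Big\}.
$$

Let $X$ bound both norms. Define $\theta(t)=\sqrt Z\int_0^ta$ and $\chi=\chi_0\cos\theta-i\chi_1\sin\theta$. The trial state

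$$\cos\theta\,|z\rangle-i\sin\theta\,|D\rangle-a\chi$$

starts at $|z\rangle$ and ends at $-|z\rangle$. Its residual is $-i\dot a\chi-ia\dot\chi+a^2V\chi$. Since $\chi_0\perp\chi_1$ and $\|V\|=1$, we obtain $\|\psi_z(T)+|z\rangle\|\le E_0$, where

$$
E_0=\frac XT\Big[4A+\frac43(1+\sqrt Z)A^2\Big].\tag{E2}
$$

Equation (B1) now gives

$$
1-F\le\frac1{2^{N+1}}\Big[E_0^2+E_1^2\sum_{m=1}^N\binom Nm\frac1{m^2}\Big].\tag{E3}
$$

A length of 120 ns corresponds to $T=72\pi$ in these units. Rounding the last three columns upward, we find:

| $N$ | $Z^{-1}$ | $X$ | $E_0$ | $E_1$ |
|---|---|---|---|---|
| 2 | 1.10 | 0.402 | 0.0737 | 0.0305 |
| 3 | 1.15 | 0.501 | 0.0947 | 0.0319 |
| 4 | 1.20 | 0.591 | 0.1149 | 0.0334 |

Substituting these values into Eq. (E3) gives Table II and proves Result 4.
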